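\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cM}{\mathcal M}\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{\large\bf Mode-locking for quasiperiodically forced circle maps:\\
arbitrary frequencies and failure of the devil's staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and J\"ager found a $C^1$-open set of families of circle maps with
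Diophantine forcing in which most parameters have a strange non-chaotic
attractor and are accumulated by mode-locking plateaus. We remove the
arithmetic hypothesis: one open set serves all irrational frequencies,
with a uniform bound on the excluded parameters. They also expected a
devil's staircase under conditions of this kind. We show that no $C^1$-open
strengthening of their conditions can give one. For every Diophantine
frequency, a $C^1$-dense set of these families has a parameter interval
on which all maps are smoothly linearisable and none is mode-locked.
\end{abstract}

\section{Introduction}

In the Arnold family $x\mapsto x+\tau+\frac{\alpha}{2\pi}\sin(2\pi x)$,
$0<\alpha\le1$, the rotation number is locally constant on an open and dense
set of parameters $\tau$. Its graph is called a \emph{devil's staircase}.
We ask how much of this picture survives quasiperiodic forcing.

Let $\mathcal P$ be the space of $C^1$-maps
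$\hat f:(\tau,\theta,x)\mapsto f_{\tau,\theta}(x)$ from $\T^3$ to $\T^1$
that have degree zero in $\theta$ and are orientation-preserving
diffeomorphisms in $x$. Each irrational $\omega$ then gives a family of
\emph{quasiperiodically forced (qpf)} circle diffeomorphisms
\[
 f_\tau(\theta,x)=(\theta+\omega,f_{\tau,\theta}(x)).
\]
The fibred rotation number $\rho(f_\tau)$ is the mean vertical speed of a
lifted orbit, and is the same for all orbits \cite{He}. We denote by
$\cM(\hat f,\omega)$ the set of parameters near which it is constant. These
parameters are called \emph{mode-locked}.

An \emph{invariant graph} is a measurable function $\varphi$ with
$f_{\tau,\theta}(\varphi(\theta))=\varphi(\theta+\omega)$ almost everywhere.
Its Lyapunov exponent is
$\lambda(\varphi)=\int\log\partial_xf_{\tau,\theta}(\varphi(\theta))\,d\theta$.
It is a \emph{strange non-chaotic attractor (SNA)} if $\lambda(\varphi)<0$
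and it does not agree almost everywhere with a continuous function.

\begin{thm}\label{t.main}
For every $\delta\in(0,1)$ there is a non-empty $C^1$-open set
$\cU\subseteq\mathcal P$ with the following property. For every
$\hat f\in\cU$ and \emph{every irrational} $\omega$ there is a set
$\Lambda\subseteq\T^1$ of measure at least $1-\delta$ such that
\begin{itemize}
\item[(i)] for $\tau\in\Lambda$, the map $f_\tau$ is minimal and has a unique SNA;
\item[(ii)] $\Lambda\subseteq\partial\cM(\hat f,\omega)$.
\end{itemize}
\end{thm}

Wang and J\"ager \cite[Theorem 1.1]{WJ} proved this for Diophantine
$\omega$, with an open set that depends on the Diophantine constants. In
that setting part (i) is due to J\"ager \cite{J1,J2}. We use their geometric
conditions, listed in Section~\ref{s.quant}. They suggested that similar
conditions should make $\cM$ dense. In the $C^1$-topology this is not so.

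\begin{thm}\label{t.counter}
Let $\omega$ be Diophantine. The set $\cU$ has a $C^1$-dense subset of
$C^\infty$-families, each with a non-degenerate parameter interval on which
$\rho(f_\tau)$ is strictly increasing and every $f_\tau$ is
$C^\infty$-conjugate to a translation of $\T^2$. In particular, no non-empty
$C^1$-open subset of $\cU$ consists of families with a devil's staircase.
\end{thm}

The method of \cite{J1,J2,WJ} goes back to Benedicks and Carleson \cite{BC},
Young \cite{Y} and Bjerkl\"ov \cite{Bj}. Its applications to non-linear maps
that we know of, including the recent one in \cite{R}, either impose an
arithmetic condition or exclude frequencies.

More is known for Schr\"odinger cocycles, where a devil's staircase means
Cantor spectrum. For large $C^2$-potentials of cosine type and Diophantine
frequency, the spectrum is a Cantor set \cite{WZ} with all gaps open
\cite{GWX}. For analytic potentials with positive exponent, Cantor spectrum
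was recently obtained at fixed Diophantine frequency \cite{HSY} and at all
irrational frequencies \cite{GJY}. These results rely on the linear structure.

For non-linear maps, mode-locking is generic in topologies that are $C^0$ in
$\theta$ \cite{WZJ,Z,JWZ}. Whether it is $C^1$-generic is asked in
\cite{JWZ}. Theorem~\ref{t.counter} does not decide that question, nor does
it exclude a $C^2$-open set of families with a devil's staircase.

\begin{example}\label{example}
Let
$f_{\tau,\theta}(x)=\frac1\pi\arctan(\alpha^2\tan\pi x)+\tau+\frac12\cos2\pi\theta$.
For large $\alpha$ this family lies in $\cU$, together with all its
non-linear $C^1$-small perturbations. Our results apply equally to the maps
$h_\alpha(x)+\tau+V(\theta)$ of \cite[Examples 1.2(a)]{WJ}.
\end{example}

\section{Review of the multiscale analysis and outline of the proofs}

\subsection{Multiscale analysis without slow recurrence.}
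The fibre maps expand an interval $E$ and contract an interval $C$. They
send the complement of $E$ into $C$, except over two short critical
intervals. Over one of these the image of $C$ crosses $E$ upwards, and over
the other downwards. The scheme of \cite{J1,J2} shrinks the critical intervals
inductively and requires all their returns to be slow. Moving $\tau$ can
separate one interval from the orbit of the other. It cannot slow down the
returns of an interval to itself, and this is where arithmetic enters.

We allow such returns. They occur in short groups, and all crossings in a
group have the same direction, so their contributions to the
$\theta$-derivative add up. A group therefore acts as one transversal
crossing (Proposition~\ref{p.curve}). The other contributions are bounded by
comparison with nearby terms, much as in the multiscale analysis of
eigenfunctions \cite{FSW}.

\subsection{Outline of the proofs.}
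To produce mode-locking we use the idea of \cite{WJ}: a fast return from one
critical interval to the other cancels the two crossings. We verify the
cancellation by an order argument, modelled on the interlacing of
eigenvalues of Jacobi matrices.

For Theorem~\ref{t.counter} we move towards the end of such a plateau, where
the attracting and repelling curves almost touch. A $C^1$-small perturbation
then creates an invariant curve that follows each of them in turn and has
exponent zero. This way of lowering exponents goes back to Ma\~n\'e and Bochi
\cite{Bo} and, for smooth cocycles, to Wang and You \cite{WY}. A second
perturbation removes all other recurrence. A third removes the remaining
Mather invariant, in the spirit of \cite{BCVW}.

\section{Quantitative versions of the main results}\label{s.quant}

Let $\Gamma$ be a compact parameter interval of length at most one, and let
$F=F_{\tau,\theta}(x)$ be a lift of $\hat f$ that is periodic in $\theta$.
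Fix $e_1<e_2<c_1<c_2<e_1+1$ and put
\[
 E=[e_1,e_2],\quad C=[c_1,c_2],\quad D=[e_2,e_1+1],\quad D'=[c_2-1,c_1].
\]
Thus $C\subseteq\inte D$ and $E\subseteq\inte D'$. The following conditions
are required for all $\tau\in\Gamma$.

\smallskip\noindent\emph{I. Derivatives.} For some $a>1$, $b\in\mathbb N$
and $S,\ell,L>0$,
\begin{gather}
 a^{-b}<\partial_xF<a^b,\qquad \partial_xF>a\text{ on }E,\qquad
 \partial_xF<a^{-1}\text{ on }C,\tag{A1}\\
 |\partial_\theta F|<S,\qquad \ell<\partial_\tau F<L.\tag{A2}
\end{gather}

\noindent\emph{II. Critical intervals.} There are disjoint open intervals
$I^\pm(\tau)\subseteq\T^1$ of length at most $2\eta_0$, depending continuously
on $\tau$, such that
\begin{equation}
 F_{\tau,\theta}(D)\subseteq\inte C+W\text{ with }W=W(\tau,\theta)\in\Z
 \quad\text{for }\theta\notin I^+\cup I^-.\tag{A3}
\end{equation}
The integer $W$ increases by $\pm1$ from the left to the right end of
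$I^\pm$. For some $s\in(0,S)$,
\begin{equation}
 \pm\partial_\theta F>s\quad\text{for }\theta\in\overline{I^\pm(\tau)}.\tag{A4}
\end{equation}

\noindent\emph{III. Dependence on $\tau$.} The midpoints $\gamma_0^\pm(\tau)$
of $I^\pm(\tau)$ are $C^1$, with
\begin{equation}
 |\partial_\tau\gamma_0^\pm|\le2L/s,\qquad
 \partial_\tau(\gamma_0^--\gamma_0^+)\ge\ell/S.\tag{A5}
\end{equation}

These conditions are $C^1$-open. They follow from
$(\mathcal A1)$--$(\mathcal A10)$ of \cite{WJ}, with $a=\alpha^{2/p}$,
$b=\lceil p^2/2\rceil$ and a slightly smaller $s$. We impose them on a
parameter interval, since by (A5) the two critical intervals would meet if
$\tau$ ran around the whole circle.

\begin{thm}\label{t.quant}
There are $\eta_*,K_0>0$, depending only on $b,S,s,\ell,L$, with the following
property. Suppose (A1)--(A5) hold with $a\ge16S/s$ and $\eta_0<\eta_*$. Then
for every irrational $\omega$ there is a set $\Lambda\subseteq\inte\Gamma$ with
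$|\Gamma\setminus\Lambda|\le K_0\eta_0^{1/8}$ that satisfies (i) and (ii) of
Theorem~\ref{t.main}.
\end{thm}

\begin{thm}\label{t.quantcounter}
Suppose in addition that $K_0\eta_0^{1/8}<|\Gamma|$ and that $\omega$ is
Diophantine. Then $\hat f$ is a $C^1$-limit of $C^\infty$-families that have an
interval as in Theorem~\ref{t.counter} inside $\Gamma$.
\end{thm}

Let $\cU$ consist of the families that satisfy the hypotheses of
Theorem~\ref{t.quant} on some $\Gamma$ with
$|\Gamma|-K_0\eta_0^{1/8}>1-\delta$. Theorems~\ref{t.main} and
\ref{t.counter} follow once we know that $\cU\ne\emptyset$. In
Example~\ref{example}, take $\Gamma=[\delta/4,1-\delta/4]$,
$E=\{|\tan\pi x|\le\alpha^{-3/2}\}$ and $C=\{|\tan\pi x|\ge\alpha^{-1/2}\}$.
Then (A1) holds with $a=\alpha/3$ and $b=3$. The inclusion in (A3) can fail
only if $|\tau+\frac12\cos2\pi\theta-\frac12|\le\alpha^{-1/2}$. So the other
conditions hold with $S,s,\ell,L$ independent of $\alpha$ and
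$\eta_0=O(\alpha^{-1/2})$.

\section{Preliminaries: multiscale analysis for all frequencies}\label{s.msa}

From now on $\eta_0$ is small in terms of $b,S,s,\ell,L$. Note that $a\ge16$.
Given a phase $\theta$, write $\theta_j=\theta+j\omega$, and call the time $j$
a \emph{visit} to a set if $\theta_j$ belongs to it. Let
$F^{u,v}=F_{\tau,\theta_{v-1}}\circ\dots\circ F_{\tau,\theta_u}$.

The block $[u,v]$ is \emph{regular}, with \emph{winding} $W\in\Z$, if
$F^{u,v}(D)\subseteq\inte C+W$. It is regular exactly when $F^{u,v}(D)$ misses
$D'+\Z$. In that case the inverse map sends $D'+W$ into $\inte E$. Regularity
is open in $(\tau,\theta)$, and the winding is locally constant. A
concatenation of regular blocks is regular, and the windings add.

\subsection{Scales.}
Let $\eps_0=100\eta_0$. Given $\eps_n$, let $q_n\le\eps_n^{-1/2}<q_n'$ be
consecutive continued fraction denominators of $\omega$. Let
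$\nu_n=q_n\omega-p_n$, where $p_n$ is the numerator belonging to $q_n$. Then
$1/(2q_n')<|\nu_n|<1/q_n'$. With $N_{-1}=0$, put
\begin{gather*}
 N_n=\lceil\eps_n^{1/4}q_n'\rceil,\qquad
 P_n=\lfloor10\eps_n^{1/4}N_n\rfloor+1,\qquad \eta_{n+1}=a^{-N_n/4},\\
 r_n=(b+1)(20N_{n-1}+1),\qquad m_n=20(P_n+r_n)+\sqrt{N_n}.
\end{gather*}
Let $\bar\eps=a^{-N_n/20}$. If $[\bar\eps^{-2},\bar\eps^{-8}]$ contains a
denominator, put $\eps_{n+1}=\bar\eps$. Otherwise put $\eps_{n+1}=\bar\eps^4$.
We drop the index $n$ when the level is clear. We have
\[
 N\ge\eps^{-1/4},\qquad q'\le N^2,\qquad \eps^5\le\eta\le\eps/100 .
\]
The ratio $m_n/N_n$ is small and tends to zero. The choice between the two
values of $\eps_n$ ensures that
\begin{equation}\label{e.denominator}
 [\eps_n^{-2},N_n^{32}]\text{ contains a denominator for every }n\ge1 .
\end{equation}
In the first case this is immediate. In the second, $q_n'$ is such a
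denominator.

\begin{lem}\label{l.arith}
(a) If $|j|\le q'/2$ and $\|j\omega\|\le5\eps$, then $q$ divides $j$ and $|j|<P$.

(b) Among any $T$ consecutive times, at most $28\eps^{1/4}T+8N$ lie within
$3N$ of a visit to a given arc of length at most $4\eps$.
\end{lem}

\begin{proof}
We have $j\omega=jp/q+j\nu/q$ and $|j\nu/q|<1/(2q)$. If $q\nmid j$, then
$\|j\omega\|>1/(2q)>5\eps$. So $j=iq$ with $|i\nu|\le5\eps$, which gives
$|j|\le10\eps qq'<P$. For (b), cover the relevant visits by
$2(T+6N)/q'+1$ time intervals of length $q'/2$. By (a), each of them accounts
for at most $7N$ times.
\end{proof}

\subsection{The inductive hypotheses.}
A \emph{cell of level $n$} is a compact parameter interval $\Gamma_n$ of length
between $s\eps_n/(400L)$ and $s\eps_n/(200L)$. It carries two $C^1$-functions
$\gamma_n^\pm$ that satisfy the bounds in (A5). With $\tau_n$ the midpoint of
$\Gamma_n$, put
\[
 I_n^\pm(\tau)=\{\theta:|\theta-\gamma_n^\pm(\tau)|<\eta_n\},\qquad
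 J_n^\pm=\{\theta:|\theta-\gamma_n^\pm(\tau_n)|\le\eps_n\}.
\]
Let $I_n$ and $J_n$ be the unions over both signs. Since $\gamma_n^\pm$ varies
by at most $\eps_n/100$, we have $I_n^\pm(\tau)\subseteq J_n^\pm$. The cell is
\emph{non-resonant} if $\|q(\gamma_n^+-\gamma_n^-)(\tau_n)\|\ge\eps^{1/8}$.
As $\|qj\omega\|\le|j|/q'$, this implies
\begin{equation}\label{e.nonres}
 (J_n^++j\omega)\cap J_n^-=\emptyset\quad\text{for }|j|\le\eps_n^{-1/10}N_n .
\end{equation}

We construct chains of cells $\Gamma_0\supseteq\dots\supseteq\Gamma_n$ with
$J_0^\pm\supseteq\dots\supseteq J_n^\pm$. All cells of a chain, except
possibly the last, are non-resonant. Given a chain and a phase, a time is
\emph{$n$-free} if, for each $l<n$, there is no visit to $J_l$ within $3N_l$ of
it. It is \emph{strongly $n$-free} if this remains true when the radii of the
$J_l^\pm$ are doubled. It is then $n$-free for all phases within $\eps_{n-1}$
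of the given one. By Lemma~\ref{l.arith}(b), among $T$ consecutive times at most
\begin{equation}\label{e.count}
 \beta T+20N_{n-1},\qquad\text{where }\beta=60\eps_0^{1/4}\le\frac1{2(b+1)},
\end{equation}
fail to be strongly $n$-free. The inductive hypotheses, for
$\tau\in\Gamma_n$, are the following.
\begin{itemize}
\item[$(\cR)_n$] If $u<v$ are $n$-free and $[u,v)$ contains no visit to
$I_n(\tau)$, then $[u,v]$ is regular.
\item[$(\cW)_n$] Let the phase move to the right, with $u$ and $v$ staying
$n$-free. Suppose that for one $j\in[u,v)$ the point $\theta_j$ passes once
through $I_n^\sigma(\tau)$, from end to end, and that no other visit to
$I_n(\tau)$ occurs in $[u,v)$. Then the winding of $[u,v]$ increases by
$\sigma\in\{\pm1\}$.
\end{itemize}
For $n=0$ they hold by assumption.

\begin{lem}\label{l.growth}
Assume $(\cR)_n$, and let $[u,v)$ contain no visit to $I_n$. For each orbit
$(x_j)$ there is $t\in[u,v]$ such that
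\begin{align*}
 \partial_xF^{i,j}(x_i)&\ge a^{(j-i)/2-r_n}\quad(u\le i\le j\le t),\\
 \partial_xF^{i,j}(x_i)&\le a^{r_n-(j-i)/2}\quad(t\le i\le j\le v).
\end{align*}
If $u$ is $n$-free and $x_u\in D+\Z$, one can take $t=u$. If $v$ is $n$-free
and $x_v\in D'+\Z$, one can take $t=v$.
\end{lem}

\begin{proof}
Let $t$ be the first $n$-free time with $x_t\in D+\Z$, or $t=v$ if there is
none. Modulo one, the orbit is in $E$ at earlier $n$-free times and in $C$ at
later ones. Now use (A1) and \eqref{e.count}.
\end{proof}

We will use the following consequence of the lemma and the chain rule. Let
$u\in[-2N,-N]$ be $n$-free, with no visit to $I_n$ in $[u,-P)$. Then for
$y\in D$ and $0\le t\le N$,
\begin{equation}\label{e.crude}
 \partial_xF^{u,t}(y)\le a^{-N/2+bt+O(m)},\qquad
 |\partial_\theta F^{u,t}(y)|\le a^{bt+O(m)}.
\end{equation}
With time reversed, the same bounds hold for the inverse maps on $D'$.

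\subsection{Groups of crossings.}
Let $m\le M\le N$. A \emph{$(\sigma,M)$-window} is a block $[u,v]$ such that
\begin{itemize}
\item $-u$ and $v$ lie in $[M,2N]$;
\item $u$ and $v$ are strongly $n$-free for the centre of $J^\sigma$;
\item $(J^\sigma+j\omega)\cap J^{-\sigma}=\emptyset$ for $u-m\le j\le v+m$.
\end{itemize}
Fix $y_0\in\inte C$ and $z_0\in\inte E$. Put
\[
 \xi=\frac4s\,a^{-M/3},\qquad
 h=\begin{cases}2\eta&\text{if }|\nu|\ge5\eta,\\
 |\nu|/2&\text{if }|\nu|<5\eta.\end{cases}
\]
Since $h\ge N^{-20}$ and $M\ge\sqrt N$, the ratio $\xi/h$ is small and tends
to zero with growing $n$.

\begin{lem}\label{l.slope}
Assume $(\cR)_l$ for $l\le n$, and let $[u,v]$ be a $(\sigma,M)$-window. For
each $k\in\Z$, the function $\theta\mapsto F^{u,v}(y_0)-z_0-k$ has at most one
zero $\vartheta_k(\tau)$ in $J^\sigma$. Its derivative there has sign $\sigma$,
and $-\sigma\,\partial_\tau\vartheta_k\in[\ell/S,2L/s]$. If $\theta$ is in the
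middle half of $J^\sigma$ and $F^{u,v}(D)$ meets $D'+k$, then $\vartheta_k$
exists and $|\theta-\vartheta_k|<\xi$.
\end{lem}

\begin{proof}
Let $\theta\in J^\sigma$, and consider an orbit with $x_u\in D$ and
$x_v\in D'+\Z$. Put $w_j=1/\partial_xF^{u,j}(x_u)$ and
$\Sigma=\sum_{u<j\le v}w_j$. For $\partial=\partial_\theta$ or $\partial_\tau$,
\[
 w_v\,\partial F^{u,v}(x_u)=\sum_{u\le j<v}w_{j+1}\,(\partial F)_{\tau,\theta_j}(x_j).
\]
Visits to $I_n$ in the window have $|j|<P$. Lemma~\ref{l.growth} on $[u,-P]$ and
$[P,v]$ therefore gives $w_j\le a^{-|j|/3}\Sigma$ for $|j|\ge M/2$. So the
terms with $|j+1|\ge M/2$ have total weight at most $\Sigma/a$. We now bound
the remaining terms for which $\theta_j$ is outside the original interval
$I^\sigma(\tau)$ of (A3).

Suppose $\theta_j\notin I^+(\tau)\cup I^-(\tau)$. Then $x_j\in E+\Z$ or
$x_{j+1}\in C+\Z$, so $w_{j+1}\le(w_j+w_{j+2})/a$. These terms have total
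weight at most $2\Sigma/a$.

Suppose $\theta_j\in I^{-\sigma}(\tau)$. We claim that for some $1\le l\le n$
there is no visit to $I_l$ within $4r_l+1$ of $j$. Otherwise choose such visits
$j_l$, and let $j_0=j$. We have
$|j_{l+1}-j_l|\le10r_{l+1}\le\eps_l^{-1/10}N_l$. By \eqref{e.nonres} and
nestedness, $\theta_{j_l}\in J_l^{-\sigma}$ for every $l\le n$. For $l=n$ this
contradicts the definition of a window, which proves the claim.
Lemma~\ref{l.growth} at level $l$ now yields
\[
 w_{j+1}\le a^{-r_l}(w_{j+1-4r_l}+w_{j+1+4r_l}).
\]
These terms have total weight at most
$2\Sigma\sum_{l\ge1}a^{-r_l}\le\Sigma/a$.

Thus (A4) applies to all terms apart from a total weight of at most
$4\Sigma/a$. Since $a\ge16S/s$, we obtain
\[
 \tfrac s2\Sigma\le\sigma w_v\partial_\theta F^{u,v}\le S\Sigma,\qquad
 \ell\Sigma\le w_v\partial_\tau F^{u,v}\le L\Sigma,\qquad
 w_u,w_v\le a^{-M/3}\Sigma .
\]
This proves the statements about zeros. Finally, solve $F^{u,v}(y)=z+k$ for
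$\theta$, where $y\in D$ and $z\in D'$. The derivatives of the solution in $y$
and $z$ are at most $\xi/2$ in modulus. Moving $(y,z)$ linearly to
$(y_0,z_0)$ gives the last statement.
\end{proof}

\begin{prop}\label{p.curve}
Assume also $(\cW)_n$. One of the functions $\vartheta_k$, called the
\emph{critical curve} $\vartheta$ of the window, is defined on all of
$\Gamma_n$ and has the following properties.
\begin{itemize}
\item[(a)] $|\vartheta(\tau_n)-\gamma_n^\sigma(\tau_n)|\le12\eta$.
\item[(b)] The window is regular for $\xi\le|\theta-\vartheta(\tau)|\le3h/2$.
Its winding on the right of $\vartheta$ exceeds that on the left by $\sigma$.
\item[(c)] If $\theta\in I_n^\sigma(\tau)$, then
$|\theta_j-\vartheta(\tau)|\le h$ for some $|j|<P$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\gamma=\gamma_n^\sigma(\tau)$.

\emph{Case I: $|\nu|\ge5\eta$.} If $|\theta-\gamma|\le4\eta$, then by
Lemma~\ref{l.arith} the only possible visit to $I_n$ in the window is at time
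$0$. So the window is regular for $\eta\le|\theta-\gamma|\le4\eta$, and the
windings on the two sides differ by $\sigma$. Hence exactly one $\vartheta_k$
lies within $4\eta$ of $\gamma$, and it lies in $I_n^\sigma$. By continuity $k$
does not depend on $\tau$. Lemma~\ref{l.slope} gives the assertions.

\emph{Case II: $|\nu|<5\eta$.} Now $q<P$. For $\theta\in J^\sigma$, the blocks
$[u,u+q]$ and $[v,v+q]$ have $n$-free ends and no visit to $I_n$. They are
regular, with constant windings $W_-$ and $W_+$. We first show that
\begin{equation}\label{e.index}
 W_+-W_-=\iota:=\sigma\operatorname{sgn}\nu .
\end{equation}

Choose $v'=u+iq\in(v-q,v]$. Since $|i\nu|\le8\eps^{1/4}$, the times $u$ and
$u+q$ are $n$-free for all phases $\theta+t\nu$ with $\theta\in J^\sigma$ and
$0\le t\le i$. The block $[v'+q,v+q]$ at phase $\gamma$ is the block $[v',v]$ at
phase $\gamma+\nu$. The winding of $[v',v]$ is constant on $J^\sigma$, so by
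additivity $[v',v'+q]$ has winding $W_+$.

Now follow $[u,u+q]$ along the phases $\gamma+t\nu$, $0\le t\le i$. A visit to
$I_n^\pm$ at time $j$ forces $\gamma+(j+\lfloor t\rfloor q)\omega\in J^\pm$. So
its sign is $\sigma$, and $q$ divides $j$. For the unique multiple $j$ of $q$
in $[u,u+q)$, the point $\gamma+(j/q+t)\nu$ passes once through $I_n^\sigma$.
Thus $(\cW)_n$ gives \eqref{e.index}.

If $[u,v]$ were regular at all phases between $\gamma$ and $\gamma+\nu$,
splitting $[u,v+q]$ at $u+q$ and at $v$ would give $W_-=W_+$. Hence for
$\tau=\tau_n$ some $\vartheta_k$ lies within $6\eta$ of $\gamma$. It extends to
$\Gamma_n$ and varies there by at most $\eps/100$.

Let $z(\theta)\in E$ be the preimage of $z_0+W_+$ under $F^{v,v+q}$. At the
phases $\vartheta_k\pm\xi$, the point $F^{u,v}(y_0)$ lies on opposite sides of
$D'+k$. So it equals $z(\theta)+k$ at some phase $\theta$ in between. This
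orbit is in $C+W_-$ at time $u+q$, and equals $z_0+k+W_+$ at time $v+q$.
Lemma~\ref{l.slope} at phase $\theta+\nu$ gives
\[
 |\vartheta_{k+\iota}-\vartheta_k-\nu|\le2\xi .
\]
The same holds with $k+\iota$ in place of $k$. Take
$\vartheta=\vartheta_{k+\iota}$, which satisfies (a). The zeros are monotone in
their index, so all others are at least $|\nu|-2\xi$ away from $\vartheta$.
This gives (b). For (c), choose an integer $i$ with
$|\theta+i\nu-\vartheta|\le|\nu|/2$. Then $|i\nu|\le\eps$, so $|iq|<P$.
\end{proof}

\subsection{Induction and parameter exclusion.}\label{s.induction}
Let $\Gamma_n$ be non-resonant. By \eqref{e.nonres} and \eqref{e.count} there is
a $(\sigma,N)$-window for each sign. Let $\gamma_{n+1}^\sigma$ be its critical
curve. Every subinterval of $\Gamma_n$ of the prescribed length is then a cell
of level $n+1$, with $J_{n+1}^\pm\subseteq J_n^\pm$. Here
$\xi<\eta_{n+1}<h$.

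We prove $(\cR)_{n+1}$. The visits to $J_n$ form groups of one sign and of
diameter less than $P$, and different groups are more than $10N$ apart. In each
group in $[u,v)$ that contains a visit to $I_n$, choose a time $j$ as in
Proposition~\ref{p.curve}(c). Since $\theta_j\notin I_{n+1}$, the window
translated by $j$ is regular. It covers the group and has $n$-free ends. It
lies inside $[u,v]$, because $u$ and $v$ are $(n+1)$-free. The blocks left
between these windows are regular by $(\cR)_n$. Hence $[u,v]$ is regular.

For $(\cW)_{n+1}$, it suffices to consider the phases with
$\theta_j\in\overline{I^\sigma_{n+1}}$. The parts of $[u,v]$ before and after
the window around $j$ stay regular, by the same decomposition. The winding of
that window increases by $\sigma$. This completes the induction.

Divide $\Gamma$ into cells of level $0$ and discard the resonant ones. (If
$\Gamma$ is shorter than a cell, there is nothing to prove.) Divide the
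remaining cells into cells of level $1$, and continue in the same way. On a
resonant cell we have $\|q_n(\gamma_n^+-\gamma_n^-)(\tau)\|<2\eps_n^{1/8}$. By
the bounds in (A5), this removes measure $O(\eps_n^{1/8})$ from each parent
interval. For $n\ge1$ there are $O(1/\eps_{n-1})$ parents. The total loss is
therefore $O(\eps_0^{1/8})$, uniformly in $\omega$. Let $\Lambda$ be the set of
$\tau\in\inte\Gamma$ that lie in an infinite chain.

\begin{prop}\label{p.sna}
For $\tau\in\Lambda$, the map $f_\tau$ has exactly two ergodic measures. They
are carried by invariant graphs $\varphi,\psi$ with
$\lambda(\varphi)<0<\lambda(\psi)$, and both have support $\T^2$.
\end{prop}

\begin{proof}
Let $G$ be the set of phases for which time $0$ is $n$-free for all $n$. Then
$|G|\ge1-\beta$. If $\theta_u,\theta_v\in G$, then $[u,v]$ is regular, by
$(\cR)_n$ with $N_n>v-u$. For almost every $\theta$, the arcs
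$F^{u,0}(D)\bmod1$ with $\theta_u\in G$ are therefore nested as $u\to-\infty$.
By (A1) and the ergodic theorem they shrink to a point $\varphi(\theta)$, and
$\lambda(\varphi)\le-\frac12\log a$. The preimages of $D'$ give $\psi$ in the
same way.

The first return map to $G\times\T^1$ sends $G\times D$ into itself. So for an
ergodic measure, either almost all returns lie in $D$ or almost all lie in
$D'$. The measure is then carried by $\varphi$ or by $\psi$, respectively.

To find the supports, let $n\to\infty$, and choose $M$ with $m=o(M)$ and
$M=o(N)$. Take times
\[
 u'\in[-5N,-4N],\quad u\in[-2N,-N],\quad v\in[M,2M],\quad v'\in[3M,4M]
\]
that are strongly $n$-free for the centre of $J^+$. Let $\vartheta$ be the
critical curve of the $(+,M)$-window $[u,v]$. The block $[v,v']$ is regular on
$J^+$. By Lemma~\ref{l.growth} it shrinks $D$ to length $o(1)$, with
$\theta$-derivative at most $a^{o(M)}$. Hence $F^{u,v'}(y_0)$ increases by
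$1-o(1)$ over $[\vartheta-\xi,\vartheta+\xi]$. By \eqref{e.crude}, for each
$x\in\T^1$ there is then an interval of phases in $J^+$, of length $a^{-5bM}$,
on which $F^{u,v'}(D)$ is $o(1)$-close to $x$.

The time $u'$ is $(n+1)$-free on $J^+$. So $\theta_{u'}\in G$ for all
$\theta\in J^+$ outside a set of measure
$60\eps_{n+1}^{1/4}=o(a^{-5bM})$. For these phases $\varphi(\theta_u)\in C$.
Thus the support of the measure on $\varphi$ comes $o(1)$-close to every point
of some fibre. In the limit it contains a whole fibre, and by invariance it is
$\T^2$. For $\psi$, reflect the four ranges of times and follow the preimage of
$z_0$.
\end{proof}

\section{Geometric estimates and the proofs of Theorems \ref{t.quant} and
\ref{t.quantcounter}}

The theorems follow from three lemmas, which are proved in
Section~\ref{s.proofs}.

\begin{lem}\label{l.lock}
Every point of $\Lambda$ is a limit of parameters $\tau^*$ for which
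$f_{\tau^*}$ has a continuous, uniformly attracting invariant graph.
\end{lem}

Call a qpf $C^\infty$-diffeomorphism \emph{parabolic} if it has an invariant
$C^\infty$-graph $\zeta$ with the following two properties.
\begin{itemize}
\item Near $\zeta$, the fibre maps are $y\mapsto y/(1-y)$ in a coordinate
$y=w(\theta)(x-\zeta(\theta))$, where $w>0$ is smooth.
\item Every lifted orbit strictly between $\zeta$ and $\zeta+1$ tends to $\zeta$
in the past and to $\zeta+1$ in the future.
\end{itemize}

\begin{lem}\label{l.parabolic}
Let $\hat f$ be $C^\infty$, $\omega$ Diophantine and $\Lambda\ne\emptyset$. Then
there are parameters $\hat\tau\in\inte\Gamma$ and parabolic maps $g$ with
$\|g-f_{\hat\tau}\|_{C^1}$ arbitrarily small.
\end{lem}

\begin{lem}\label{l.linear}
Every parabolic map is a $C^1$-limit of maps $H^{-1}\circ R_r\circ H$. Here
$R_r(\theta,x)=(\theta+\omega,x+r)$, the numbers $1,\omega,r$ are rationally
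independent, and $H$ is a $C^\infty$-diffeomorphism that preserves each fibre
and its orientation.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{t.quant}]
The measure of $\Lambda$ was estimated in Section~\ref{s.induction}. Every
minimal set carries an ergodic measure, so Proposition~\ref{p.sna} shows that
$f_\tau$ is minimal for $\tau\in\Lambda$. It also shows that $\varphi$ is the
unique SNA.

By \cite{BJ}, a map in a strictly monotone family is mode-locked if and only if
some iterate sends a closed annulus, bounded by continuous curves, into its
interior. This is impossible for a minimal map, and it holds for the parameters
of Lemma~\ref{l.lock}. Hence $\Lambda\subseteq\partial\cM$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.quantcounter}]
The hypotheses are open, so we may assume that $\hat f$ is $C^\infty$. By
Lemmas~\ref{l.parabolic} and \ref{l.linear}, after adding a $C^1$-small smooth
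function of $(\theta,x)$ to the whole family, we may also assume that
$f_{\hat\tau}=H^{-1}R_rH$. The fibre maps of $Hf_{\hat\tau+t}H^{-1}$ are then
\[
 x+r+tX(\theta,x)+O(t^2),\qquad X>0 .
\]
Let $\bar X>0$ be the mean of $X$. By rational independence, there are
trigonometric polynomials $Y$ for which $\bar X+Y\circ R_r-Y$ is arbitrarily
close to $X$ in the uniform norm. Put
\[
 H_t(\theta,x)=(\theta,x+tY(\theta,x)),\qquad
 g_t=H^{-1}H_tR_{r+t\bar X}H_t^{-1}H .
\]
The smooth families $g_t$ and $f_{\hat\tau+t}$ agree at $t=0$, and their
$t$-derivatives there are arbitrarily close. Interpolate their lifts with a
cut-off in $t$ that equals one for $|t|\le t_0$ and zero for $|t|\ge2t_0$. For
small $t_0$ this changes the family arbitrarily little in $C^1$. For
$|t|\le t_0$ the new maps are conjugate to $R_{r+t\bar X}$, and their rotation
number is affine in $t$ with slope $\bar X$.
\end{proof}

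\section{Proofs of the geometric estimates}\label{s.proofs}

In the first two subsections we fix the chain of a point of $\Lambda$ and let
$n\to\infty$. Implied constants may now depend on the family and on $\omega$,
but not on $n$.

\subsection{Proof of Lemma~\ref{l.lock}.}\label{s.lock}
Choose integers $M',M$ with $m=o(M')$, $M'=o(M)$ and $M=o(N)$. By
\eqref{e.denominator} at level $n-1$, the points $k\omega$ with $3M\le k\le4M$
are $2\eps_{n-1}^2$-dense. Over the middle half of $\Gamma_{n-1}$, the function
$\gamma_n^--\gamma_n^+$ covers an interval of length comparable to
$\eps_{n-1}$. So it equals one of these $k\omega$ at some parameter. Replace
$\Gamma_n$ by a cell centred at that parameter. Then $J^-=J^++k\omega$. For
$\theta\in J^+$, every visit to $J$ with $|j|\le q'/4$ satisfies $|j|<P$ or
$|j-k|<P$.

Choose times that are strongly $n$-free for the centre of $J^+$:
\begin{gather*}
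 u\in[-2N,-N],\qquad t_1\in[M',2M'],\qquad t_2\in[M,2M],\\
 t_3\in[k-2M',k-M'],\qquad v\in[k+N,k+2N].
\end{gather*}
Then $[u,t_2]$ and $[u,t_3]$ are $(+,M)$-windows. After a shift of time by $k$,
the blocks $[t_2,v]$ and $[t_1,v]$ are $(-,M)$-windows. We describe all four in
terms of the phase $\theta\in J^+$.

Let $\vartheta^+$ and $\vartheta^-$ be the critical curves of $[u,t_2]$ and
$[t_2,v]$. The blocks $[t_1,t_2]$ and $[t_2,t_3]$ are regular on
$\Gamma_n\times J^+$. So $[u,t_3]$ has a curve of zeros, as in
Lemma~\ref{l.slope}, within $\xi$ of $\vartheta^+$. Likewise $[t_1,v]$ has one
within $\xi$ of $\vartheta^-$. These two curves are $O(\eta)=o(\eps)$ apart at
$\tau_n$, and they move in opposite directions with speed at least $\ell/S$.
They therefore meet at a point $(\tau^*,\theta^*)$ with
$|\tau^*-\tau_n|=O(\eta)$.

\begin{claim}
For $\tau=\tau^*$ and $|\theta-\theta^*|\le5h/4$, the block $[u,v]$ is regular.
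\end{claim}

\begin{proof}
If $|\theta-\theta^*|\ge2\xi$, both $[u,t_2]$ and $[t_2,v]$ are regular. So let
$|\theta-\theta^*|<2\xi$. Let $G_1,G_2,G_3$ be the maps
$F^{u,t_1},F^{t_1,t_3},F^{t_3,v}$, with integers subtracted so that
$G_2(D)\subseteq C$ and
\[
 G_2G_1(y_0)=z_0=G_3G_2(y_0)\quad\text{at }\theta=\theta^* .
\]
We compare three points at time $t_3$:
\[
 X=G_2G_1(y_0),\qquad Y=G_3^{-1}(z_0),\qquad A=G_2(y_0).
\]
At $\theta^*$ we have $G_1(y_0)\in E$ and $Y\in C$. By \eqref{e.crude}, both
points move by at most $\xi a^{O(M')}=o(1)$. Hence $G_1(y_0)\in D'$ and
$Y\in D$ throughout. Since $\partial_xG_2\ge a^{-bk}$, there is
$\mu=a^{-o(N)}$ with
\[
 A-1+\mu\le X\le A-\mu,\qquad z_0+\mu\le Y\le z_0+1-\mu .
\]
For $\theta\ge\theta^*$, Lemma~\ref{l.slope} gives $X\ge z_0$ and $Y\ge A$. For
$\theta\le\theta^*$, it gives $X\le z_0$ and $Y\le A$. In both cases
\[
 \mu\le Y-X\le1-\mu .
\]
By \eqref{e.crude}, the intervals $G_2G_1(D)\ni X$ and $G_3^{-1}(D')\ni Y$ have
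length at most $a^{-N/2+o(N)}$. So they are disjoint modulo one.
\end{proof}

Now let $\tau=\tau^*+O(\xi)$ be any parameter such that
\begin{equation}\label{e.closed}
 F^{u,v}(D)\subseteq C+\Z\quad\text{for }|\theta-\theta^*|\le5h/4 .
\end{equation}
By Proposition~\ref{p.curve}(c), every visit to $I_n$ lies within $5M$ of a time
$j$ with $|\theta_j-\theta^*|\le5h/4$. The block $j+[u,v]$ covers all visits to
$J$ within $10N$ of $j$. The decomposition of Section~\ref{s.induction} then
shows that \emph{every} block with $(n+1)$-free ends is regular. In other
words, $(\cR)_{n+1}$ holds with $I_{n+1}=\emptyset$.

Lemma~\ref{l.growth} now applies to all orbit segments, with $r_{n+1}=O(N)$.
The images of $D$ from $(n+1)$-free times in the past shrink uniformly to an
attracting invariant graph $\varphi$. This graph is continuous, because being
$(n+1)$-free is an open condition on the phase. The preimages of $D'$ give a
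continuous repelling graph $\psi$. Taking $\tau=\tau^*\in\Gamma_{n-1}$ proves the
lemma.\qed

\subsection{Proof of Lemma~\ref{l.parabolic}.}
We keep the notation of Section~\ref{s.lock}.

\medskip\noindent\emph{Step 1. A near tangency.}
If $\tau-\tau^*$ is a large constant multiple of $\xi$, then
$\vartheta^++\xi<\theta^*<\vartheta^--\xi$. The winding of $[u,v]$ at $\theta^*$
is then larger by one than for $\tau^*$. So there is a first $\hat\tau>\tau^*$
at which $[u,v]$ fails to be regular at some phase $\hat\theta$ with
$|\hat\theta-\theta^*|\le5h/4$. Fix $\tau=\hat\tau$.

By continuity \eqref{e.closed} still holds, so $\varphi$ and $\psi$ exist.
Uniformly attracting or repelling continuous graphs of a $C^\infty$ qpf map are
$C^\infty$ \cite{St}. Choose lifts $\varphi<\psi<\varphi+1$, and normalise $F$ so
that they are invariant. Put $\Delta=\psi-\varphi$, and write
$\varphi_j=\varphi(\theta_j)$, and so on.

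By monotonicity in $\tau$, some orbit at phase $\hat\theta$ runs from $D$ at
time $u$ to the upper endpoint of a translate of $C$ at time $v$. Compare it
with $\varphi$ forwards from $u$, and with $\psi$ backwards from $v$. Then
\eqref{e.crude} gives
\begin{equation}\label{e.pinch}
 \Delta(\hat\theta)\le a^{-N/3}.
\end{equation}

\begin{claim}\label{c.hyp}
There are a constant $K$ and a number $B$ with $a^N\le B\le a^{O(N)}$ such that
the following hold.
\begin{itemize}
\item[(a)] $B^{-1}\le\Delta\le1-B^{-1}$ and $|\varphi'|,|\psi'|\le B$. Over $j$
steps, the fibre derivative is at most $Ba^{-j/2}$ along $\varphi$ and at least
$B^{-1}a^{j/2}$ along $\psi$.
\item[(b)] Suppose $|x_{j+1}-F_{\theta_j}(x_j)|\le\kappa\le B^{-4}$ on a finite
or right-infinite interval of times. Then there is a \emph{transition time}
$t\le\infty$ such that, on the circle,
\begin{align*}
 \dist(x_j,\psi_j)&\le B(\kappa+a^{-(t-j)/4})\quad(j\le t),\\
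 \dist(x_j,\varphi_j)&\le B(\kappa+a^{-(j-t)/4})\quad(j\ge t).
\end{align*}
\item[(c)] Call a phase \emph{quiet} if it has no visit to $J$ with
$5M\le|j|\le KN$. At quiet phases, the first two derivatives of $\varphi$ and
$\psi$ are bounded by $a^{o(N)}$.
\end{itemize}
\end{claim}

\begin{proof}
(a) The $(n+1)$-free times have gaps $O(N)$, and at these times $\varphi\in C$
and $\psi\in E$ modulo one. This bounds $\Delta$. The rest follows from
Lemma~\ref{l.growth} and the chain rule.

(b) Choose $(n+1)$-free times with gaps between $4r_{n+1}$ and $O(N)$. A
resulting block of length $j$ maps $D$ into $C+\Z$ with derivative at most
$a^{-j/4}$. Its inverse acts likewise on $D'$. Over one block, the sequence
deviates from an orbit by at most $a^{O(N)}\kappa$. So once it lies in $D+\Z$ at
a chosen time, it does so at all later ones. Let $t$ be the first such time, or
the end of the interval if there is none. Sum the errors forwards and backwards
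from $t$.

(c) Choose an $(n+1)$-free time in $[-(K-4)N,-(K-5)N]$. From there to $-5M$
use Lemma~\ref{l.growth} at level $n$. Before it use (a), and after $-5M$ use
(A1). For large $K$ this gives
\[
 \partial_xF^{i,j}(\varphi_i)\le a^{o(N)-(j-i)/4}
 \quad\text{for }i\le j,\ -KN/2\le j\le0 .
\]
The invariance equation yields
\begin{align*}
 |\varphi'_j|&\le S\sum_{i<j}\partial_xF^{i+1,j}(\varphi_{i+1}),\\
 |\varphi''_0|&\le\mathrm{const}\sum_{i<0}
 \partial_xF^{i+1,0}(\varphi_{i+1})\,(1+|\varphi_i'|)^2 .
\end{align*}
Thus $|\varphi_j'|\le a^{o(N)}$ for $-KN/2\le j\le0$. In the earlier terms of
the second sum, the decay absorbs the factor $B^2$. The proof for $\psi$ is the
same, with time reversed.
\end{proof}

All phases in $J^+$ are quiet. By Lemma~\ref{l.arith}(a), we also have
\begin{equation}\label{e.quiet}
 \begin{gathered}
 \text{among any $T\ge q'$ consecutive times $j$, all but $o(T)$}\\
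 \text{are such that every phase within $\eps$ of $\theta_j$ is quiet.}
 \end{gathered}
\end{equation}

As $\omega$ is Diophantine, there is a denominator $Q$ with
$a^{cN}\le Q\le a^{N/7}$, for a constant $c>0$. Let $Q^-$ be the preceding
denominator. Let $Z$ be the interval of length $\|Q^-\omega\|\asymp1/Q$ centred
at $\hat\theta$. Since $\Delta>0$, Taylor's formula together with
\eqref{e.pinch} and Claim~\ref{c.hyp}(c) gives
\begin{equation}\label{e.flat}
 \Delta\le Q^{-2}a^{o(N)},\qquad|\Delta'|\le Q^{-1}a^{o(N)}\qquad\text{on }Z.
\end{equation}

\medskip\noindent\emph{Step 2. A curve with exponent zero.}
The interval $Z$ splits into two intervals, on which the first return time $T$
equals $Q$ and $Q+Q^-$. Their iterates before the return, called \emph{floors},
tile the circle. We call the times from one visit to $Z$ up to the next a
\emph{column}.

Let $\varkappa=1/(20b)$. Choose a smooth $\chi:Z\to[0,1]$ with $\chi'=O(Q)$. We
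require $\chi=0$ within distance $\mathrm{const}/Q$ of the endpoints of the two
intervals, and $\chi=1$ outside a set of measure $\varkappa|Z|$. On each of the
two intervals define the constant
\[
 A=\sum_{0\le j<(1-\varkappa)T}
 \log\partial_xF_{\hat\theta_j}(\psi(\hat\theta_j))\asymp Q .
\]
By \eqref{e.quiet}, replacing $\hat\theta$ by any $\theta\in Z$ changes this sum
by $o(T)$. For $\mu\in[0,1]$ put
\[
 \zeta=\psi-\Delta\exp(-\mu A\chi^2)\quad\text{on }Z,
\]
and extend $\zeta$ to the other floors by iterating $F$. Then
$\varphi\le\zeta<\psi$. Within $\mathrm{const}/Q$ of the endpoint of any floor
we have $\zeta=\varphi$. So $\zeta$ is a closed $C^\infty$-curve.

For $\theta\in Z$, let $x_j$ be the $F$-orbit of $\zeta(\theta)$, with
transition time $t<\infty$. Put $z_j=\psi_j-x_j$. By Claim~\ref{c.hyp},
$\sum_{j\le t}z_j=O(N)$ and $z_t\ge a^{-O(N)}$. Also
\[
 \frac{z_{j+1}}{z_j}=\int_0^1\partial_xF_{\theta_j}(\psi_j-yz_j)\,dy .
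\]
Taking logarithms and summing gives
\[
 \sum_{j<t}\log\partial_xF_{\theta_j}(\psi_j)=\mu A\chi^2+O(N).
\]
Hence $t\le(1-\varkappa)T+o(T)$, with equality up to $o(T)$ if $\mu\chi^2=1$.

Differentiating the same quotient in $\theta$ gives
\[
 \frac{|z_{j+1}'|}{z_{j+1}}\le(1+O(z_j))\frac{|z_j'|}{z_j}+O(B).
\]
As $|z_0'|/z_0\le a^{O(N)}$, we obtain $|x_t'|\le a^{O(N)}$. After time $t$, the
difference $y_j=x_j-\varphi_j$ decays as in Claim~\ref{c.hyp}(b), and
$y_{j+1}'=\partial_xF_{\theta_j}(x_j)\,y_j'+O(By_j)$. Therefore
$y_j+|y_j'|\le a^{O(N)-(j-t)/5}$ for $j\ge t$. In particular,
\begin{equation}\label{e.tail}
 y_j+|y_j'|\le B^{-4}\quad\text{for }j\ge(1-\varkappa/2)T .
\end{equation}

Let $U(\theta)=\zeta(\theta+\omega)-F_\theta(\zeta(\theta))$, so that $\zeta$ is
invariant under $F+U$. The function $U(\cdot-\omega)$ vanishes outside $Z$. On
$Z$ it equals $\Delta(1-\exp(-\mu A\chi^2))$, minus the term $y_T$ of the
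preceding column. By \eqref{e.flat}, the derivative of the first expression is
at most
\[
 |\Delta'|+\Delta\sqrt A\,|\chi'|\le Q^{-1/2}a^{o(N)} .
\]
With \eqref{e.tail}, this shows that $\|U\|_{C^1}\to0$ and $U\ge-B^{-4}$.

The exponent $\lambda(\zeta)$ is the integral over $Z$ of
$\sum_{j<T}\log\partial_xF_{\theta_j}(x_j)$. For $\mu=0$ it equals
$\lambda(\varphi)<0$. For $\mu=1$, the integrand is at least $\frac13Q\log a$
where $\chi=1$, and at least $-2bQ\log a$ elsewhere. So then
$\lambda(\zeta)>0$. We fix $\mu$ with $\lambda(\zeta)=0$.

\medskip\noindent\emph{Step 3. Removing all other recurrence.}
Since $\omega$ is Diophantine, $\log\partial_xF_\theta(\zeta(\theta))$ is a
smooth coboundary. In a coordinate $y=w(\theta)(x-\zeta(\theta))$, the map $F+U$
is therefore $y\mapsto y+O(y^2)$. Let
\[
 p(\theta,x)=N^{-1}\min\{B^{-4},\dist((\theta,x),\operatorname{graph}\zeta)\}.
\]
With $n$ fixed, take $\varrho>0$ very small and make two changes. First, use a
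cut-off in $|y|\le2\varrho$ to make the map equal to $y/(1-y)$ on
$|y|\le\varrho$. This change is $O(y^2)$, and its $C^1$-norm is $O(\varrho)$.
Second, add a fine mollification of $\max\{p-\varrho',0\}$, where $\varrho'>0$ is
much smaller still. This term is non-negative, vanishes near $\zeta$ and has
gradient at most $1/N$.

Call the resulting map $g$, with lift $F+U+\Pi$. Then
$\|g-f_{\hat\tau}\|_{C^1}\to0$, and
\[
 p/4\le\Pi\le2p\quad\text{outside }V=\{|y|<\varrho/2\}.
\]
On $|y|\le\varrho$, the map $g$ lies at or above $y/(1-y)$. So orbits in the
upper half of $V$ come from $\zeta$ and leave upwards, and orbits in the lower
half enter from below and converge to $\zeta$. We will show that no forward
orbit avoids $V$. By compactness, orbits then cross the complement of $V$ in
bounded time, and $g$ is parabolic.

Suppose that a forward orbit $(x_j)$ of $g$ avoids $V$, with
$\zeta_j<x_j<\zeta_j+1$. We first show that, after possibly subtracting $1$ and
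dropping finitely many terms,
\begin{equation}\label{e.strip}
 \varphi_j-B^{-2}\le x_j\le\psi_j+B^{-2}\quad\text{for all }j.
\end{equation}
This is clear unless $x_i>\psi_i+B^{-2}$ for some $i$. In that case $(x_j)$ stays
above the orbit $(\tilde x_j)$ of $F-B^{-4}$ that starts at $\psi_i+B^{-2}$. This
orbit never drops below $\psi$. Otherwise we could continue it along $\psi$
instead and obtain a sequence with $t=\infty$ in Claim~\ref{c.hyp}(b), although
its initial distance to $\psi$ exceeds $B^{-3}$. For the same reason its own
transition time is finite. So eventually $x_j\ge\tilde x_j\ge\varphi_j+1-B^{-2}$,
and $x_j-1$ satisfies \eqref{e.strip}.

Let $d_j=|x_j-\zeta_j|$, and let $\pm$ be the constant sign of $x_j-\zeta_j$.
Define
\[
 \Theta_j=\pm\Bigl(\log\frac{d_{j+1}}{d_j}
 -\log\partial_xF_{\theta_j}(\zeta_j)\Bigr).
\]
The numbers $d_j$ are bounded away from zero and infinity, and the subtracted
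term is a coboundary. So the partial sums of $\Theta_j$ are bounded. We reach a
contradiction by showing that every column contributes at least $1$.

Write $\Pi_j=\Pi(\theta_j,x_j)$. The ratio $d_{j+1}/d_j$ equals the difference
quotient of $F_{\theta_j}$ between $x_j$ and $\zeta_j$, plus $\pm\Pi_j/d_j$. Here
$0\le\Pi_j/d_j\le2/N$. In particular $\Theta_j=O(1)$. Within a column,
Claim~\ref{c.hyp}(b) applies to both $(x_j)$ and $(\zeta_j)$. Apart from $O(N)$
times, the column therefore consists of three consecutive stretches, some
possibly empty. In their description, ``near'' means within $B^{-2}$, and by
\eqref{e.strip} this holds for the lifts.
\begin{itemize}
\item[(I)] Both points are near $\psi$.
\item[(II)] The upper point is near $\psi$ and the lower one is near $\varphi$.
\item[(III)] Both points are near $\varphi$.
\end{itemize}
On (I) and (III) we have $\Theta_j\ge\mathrm{const}\cdot\Pi_j/d_j-O(B^{-2})$.
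On (II) we have $d_j\ge1/(2B)$, so the terms $\log(d_{j+1}/d_j)$ sum to $O(N)$.
There $\zeta$ follows $\varphi$ if the sign is $+$, and $\psi$ if it is $-$. By
Claim~\ref{c.hyp}(a), stretch (II) contributes at least a positive constant
times its length, minus $O(N)$.

If (II) has length at least $\varkappa T/4$, we are done. Otherwise, by
\eqref{e.tail}, stretch (III) contains at least $\varkappa T/5$ of the last
$\varkappa T/2$ times of the column. On (III) we have
$d_{j+1}/d_j=\partial_xF_{\theta_j}(\varphi_j)+O(1/N)$, so $d_j<B^{-4}$ after
$O(N)$ steps. By \eqref{e.quiet} and \eqref{e.tail}, for all but $o(T)$ of these
times the curve $\zeta$ has slope at most $a^{o(N)}$ within $B^{-4}$ of
$\theta_j$. Here we use that $\zeta=\varphi$ near the ends of the floors. For
such times $\Pi_j/d_j\ge a^{-o(N)}$. The column thus contributes at least
\[
 Ta^{-o(N)}-O(N)-O(TB^{-2}).
\]
This exceeds $1$ for large $n$, since $T\ge a^{cN}$ and $B\ge a^N$.\qed

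\subsection{Proof of Lemma~\ref{l.linear}.}
Near $\zeta$, the function $-1/y$ increases by one under $g$. Just below
$\zeta+1$, call it $t_+$. From just above $\zeta$, extend it to the whole open
annulus between $\zeta$ and $\zeta+1$ by the rule $t_-\circ g=t_-+1$. The
extension $t_-$ is smooth, with $\partial_xt_->0$.

For large $t_+$, write $t_-=t_++\Psi(\theta,t_+)$. Then
$\Psi(\theta+\omega,t_++1)=\Psi(\theta,t_+)$. Hence $\Psi$ and each of its
derivatives are bounded, and $1+\partial_{t_+}\Psi$ is bounded away from zero.
Let $\chi_0$ be smooth, equal to one on $(-\infty,1]$ and to zero on
$[2,\infty)$. For large $R$, put
\[
 t=t_++\chi_0(t_+/R)\,\Psi\quad\text{where }t_+\ge R,
 \qquad t=t_-\quad\text{elsewhere}.
\]
This maps each fibre of the annulus diffeomorphically onto $\R$.

Define $g_R$ by $(\theta,t)\mapsto(\theta+\omega,t+1)$. It differs from $g$ only
where $t_+\asymp R$. There the difference is $O(1/R)$ in $C^1$ in the
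coordinates $(\theta,t_+)$, and hence also in $(\theta,y)$. So $g_R\to g$ in
$C^1$.

The function $-1/t\in\R\cup\{\infty\}$ equals $y$ on both sides of $\zeta$. It is
therefore a smooth fibre coordinate on the whole torus. In this coordinate,
$g_R$ is the product of the rotation by $\omega$ and the M\"obius map
$y\mapsto y/(1-y)$. That map is a limit of elliptic M\"obius maps whose rotation
numbers $r$ are rationally independent of $1$ and $\omega$. Each of these is
smoothly conjugate to the rotation by $r$.\qed

\end{document}
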